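\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\eps}{\varepsilon}

\title{A single recurrence for weighted flow time and its $p$-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted flow time problem, jobs arrive over time and must be scheduled
preemptively on one machine, so as to minimize the weighted sum of the times
they spend in the system. Armbruster, Rohwedder, and Wiese found a
comparatively simple polynomial time $(6+\eps)$-approximation algorithm for it.
They extended the algorithm to the $p$-norm of the flow times for each fixed
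$0<p<\infty$, with ratio $(2^p+\frac{4^p}{4^p-3^p})^{1/p}+\eps$.

We give a simpler proof of this theorem. Our algorithm is one recurrence with
three options, and its analysis consists of two short inductions. It needs no
hierarchical grid, no knapsack-type subroutine, and no pseudopolynomial
intermediate step, and it treats all values of $p$ alike. Its ratio is
$\alpha^{1/p}+\eps$ for an absolute constant $\alpha<5.22$, which is smaller
than the ratio above for every $p$.
\end{abstract}

\section{Introduction}

Weighted flow time is a basic measure of how long jobs have to wait for a
machine. An instance consists of $n$ jobs, where job $j$ has a release time
$r_j\in\N_0$, a processing time $p_j\in\N$, and a weight $w_j\in\N$. A schedule
gives each job $j$ a total of $p_j$ time units on a single machine, none of them
before $r_j$, and it may interrupt jobs and resume them later. If $j$ completes
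at time $C_j$, its \emph{flow time} is $F_j:=C_j-r_j$. The task is to minimize
$\sum_j w_jF_j$ or, more generally, the weighted $p$-norm
$(\sum_j w_jF_j^p)^{1/p}$ for a fixed $0<p<\infty$.

Already for $p=1$ the problem is strongly NP-hard~\cite{LLLR84}, and a constant
approximation ratio was out of reach for many years. Batra, Garg, and
Kumar~\cite{BGK18} obtained one in pseudopolynomial time, and Feige, Kulkarni,
and Li~\cite{FKL19} made the running time polynomial. Rohwedder and
Wiese~\cite{RW21} lowered the ratio to $2+\eps$, and Armbruster, Rohwedder, and
Wiese~\cite{ARW23,ARW26} lowered it to $1+\eps$. The algorithms
in~\cite{BGK18,RW21,ARW23} pass through a covering problem, and they depend on
the reduction in~\cite{FKL19} to run in polynomial time.

The simplest proof of a constant ratio that we know of is also due to
Armbruster, Rohwedder, and Wiese~\cite{ARW24}. It avoids both reductions and
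gives, in polynomial time, the ratio
\begin{equation}\label{eq:old}
\Big(2^p+\frac{4^p}{4^p-3^p}\Big)^{1/p}+\eps ,
\end{equation}
which is $6+\eps$ for $p=1$. Their dynamic program (DP) runs over a binary tree
of time intervals. At each node it separates the jobs released long ago from the
recent ones, hands the former to the Lawler--Moore algorithm~\cite{LM69}, and
passes the latter to the two children. This is first analyzed for $p=1$ in
pseudopolynomial time. A second DP, on a pruned tree and with another variant of
the subroutine, then yields the full result.

\subsection{Our contribution}

We prove the same result with one recurrence and no tree. The ratio that we
obtain is $\alpha^{1/p}+\eps$, where
\[
\alpha:=\min_{\rho>1}\Big(\rho^2+\frac{\rho}{\rho-1}\Big)<5.22 .
\]
For every $p$ this is below~\eqref{eq:old}, and $\alpha^{1/p}$ tends to $1$
rather than $2$ as $p\to\infty$. Our aim is simplicity, and for $p=1$ the ratio
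does not compete with~\cite{RW21,ARW23}. The proof is self-contained.

Number the jobs in order of release. A subproblem consists of a time window
$[s,t)$, the jobs $j,\dots,n$, and a budget, and it asks how late the machine
can start to work on these jobs. There are three options. We can \emph{finish}
job $j$ by time $s$, at no charge. We can \emph{postpone} $j$ to the end of the
window, and pay as if it completed at time $t$. Or we can \emph{split} the
window at a point of our choice and solve the two parts independently.

The main new idea is to leave the split points to the DP. The analysis can then
choose them with an optimal schedule in hand. It splits only when postponing $j$
would cost far more than $j$ costs in the optimum, and it splits so that the
cost of $j$ still grows by a factor of at least $\rho$ across each part. This
growth is inherited by all jobs released later. Hence the payments of each job
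form a geometric series, whatever the splits made for other jobs. No
decomposition of the time axis has to be constructed, even in the analysis.

Several ingredients come from earlier work. Deciding independently on nested,
geometrically growing time segments of a job goes back to~\cite{BGK18}. DPs that
take the jobs one at a time in order of release appear in~\cite{ARW23} and in
the approximation scheme for several machines in~\cite{ARW24}, and our first two
options are a step of the Lawler--Moore recurrence~\cite{LM69}. From~\cite{ARW24}
we take the indexing of cells by rounded budgets, the rule for merging two sets
of deadlines, the quantity that we call $\beta$, and the division of a job's
charge into a telescoping part and a last payment. The inequality behind
Lemma~\ref{lem:wide} is also used there, to construct nested deadline sets for
several machines.

\subsection{Other related work}

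Chekuri and Khanna~\cite{CK02} gave a quasi-polynomial time approximation scheme
for weighted flow time with polynomially bounded data. Such a scheme for
constantly many unrelated machines is the second result of~\cite{ARW24}; it is
independent of the single machine theorem and we do not treat it here. For
arbitrary non-decreasing cost functions on one machine, Bansal and
Pruhs~\cite{BP14} obtained an $O(\log\log P)$-approximation, where $P$ is the
ratio of the largest to the smallest processing time. A ratio of $2+\eps$ is
possible in quasi-polynomial time if the processing times are quasi-polynomially
bounded~\cite{ARW25}.

Online, weighted flow time admits no constant competitive ratio. Bansal and
Chan~\cite{BC09} proved this for deterministic algorithms, and
Lindermayr~\cite{Lin26} recently proved it for randomized ones.

\section{Approximation algorithm for any $p$-norm}\label{sec:alg}

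Fix $0<p<\infty$ and $0<\eps\le1$. We call $\sum_jw_jF_j^p$ the \emph{cost} of a
schedule, write $\OPT$ for the minimum cost, and take the $p$-th root only at
the end. Assume that $r_1\le\dots\le r_n$, and let
\[
T:=r_n+\sum_jp_j,\qquad c_j(t):=w_j\cdot\max\{t-r_j,0\}^p .
\]
Thus $c_j(t)$ is the cost of completing job $j$ at time $t$. A set of jobs
\emph{fits into} $[b,x]$ if $b\le x$ and some schedule processes these jobs
entirely within $[b,x]$, respecting their release times. For example, every set
of jobs fits into $[0,T]$.

The algorithm computes a deadline $d_j$ for each job and then runs
earliest-deadline-first (EDF), which always processes a released, unfinished job
of smallest deadline, with ties broken by index. We need two known facts, whose
short proofs are given in Appendix~\ref{sec:omitted}.

\begin{lemma}\label{lem:edf}
Suppose that for each job $j$ the set $\{i:d_i\le d_j\}$ fits into $[0,d_j]$.
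Then EDF meets all deadlines.
\end{lemma}

\begin{lemma}\label{lem:lb}
For $\LB:=\sum_jw_jp_j^p$ we have $\LB\le\OPT\le n^p\cdot\LB$.
\end{lemma}

We multiply all weights by a common rational factor so that
$n/\eps\le\LB\le2n/\eps$. Then
\begin{equation}\label{eq:scale}
n/\eps\le\OPT\le2n^{p+1}/\eps ,
\end{equation}
so we can afford to round the cost of each job down to an integer.\footnote{For
rational $p$, the value $\lfloor c_j(t)\rfloor$ can be computed exactly. In
general an approximation suffices: if it is replaced by any non-negative integer
in $[c_j(t)-2,c_j(t)]$, the proofs remain valid, with $B+2n$ in place of $B+n$ in
Lemma~\ref{lem:root} and one more $\eps$ in the final ratio.}

\subsection{Dynamic programming table}

Fix a rational number $q>1$ with $q^p\le1+\eps$. All deadlines will come from
the set
\[
D:=\{0,T\}\cup\{r_j+q^k:\ 1\le j\le n,\ k\in\N_0,\ r_j+q^k\le T\}.
\]
A \emph{DP-cell} is a tuple $(j,s,t,B)$ consisting of an index
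$j\in\{1,\dots,n+1\}$, a window $[s,t)$ with $s,t\in D$ and $s<t$, and a budget
$B\in\N_0$. A \emph{solution with starting time $b$} for this cell consists of
deadlines $d_j,\dots,d_n\in[s,t]$ such that
\begin{itemize}
\item[(i)] $\sum_{i\ge j:\,d_i>s}\lfloor c_i(d_i)\rfloor\le B$, and
\item[(ii)] for every $x\in[s,t)$, the set $\{i\ge j:d_i\le x\}$ fits into
$[b,x]$.
\end{itemize}
So a job with deadline $s$ is free but must be done before the window begins,
whereas a job with deadline $t$ is paid for but needs no machine time in this
cell. A late starting time is desirable because it leaves room for the jobs
$1,\dots,j-1$.

\subsection{Computing values of DP-cells}

For each cell we compute a starting time $L(j,s,t,B)$. We set
$L(n+1,s,t,B):=s$. For $j\le n$ we let $L(j,s,t,B)$ be the maximum of the
following values, or $-\infty$ if none is available:
\[
\begin{array}{lll}
\text{\emph{finish:}} & L(j+1,s,t,B)-p_j
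  & \text{if this value is at least }r_j,\\[3pt]
\text{\emph{postpone:}} & L\big(j+1,s,t,B-\lfloor c_j(t)\rfloor\big)
  & \text{if }\lfloor c_j(t)\rfloor\le B,\\[3pt]
\text{\emph{split:}} & \min\{L(j,s,a,B'),\,L(j,a,t,B-B')\}
  & \text{for all }a\in D\cap(s,t),\ B'\in\{0,\dots,B\}.
\end{array}
\]
We process the cells by increasing $B$, then by decreasing $j$, and then by
increasing $t-s$, so each cell refers only to earlier ones. We stop at the first
$B$ for which $L(1,0,T,B)$ is finite. We then run EDF with the deadlines that
Lemma~\ref{lem:feasible} provides for this cell, and output the resulting
schedule.

\subsection{Feasibility}

\begin{lemma}\label{lem:feasible}
If $b:=L(j,s,t,B)$ is finite, then the cell $(j,s,t,B)$ has a solution with
starting time $b$. Such solutions can be computed along with the table.
\end{lemma}

\begin{proof}
We use induction in the order in which the cells are processed. For $j=n+1$
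there are no jobs and $b=s$, so the claim holds. For $j\le n$, consider an
option that attains the maximum.

\emph{Finish.} Take the solution for $(j+1,s,t,B)$, which has starting time
$b+p_j$, and add $d_j:=s$. The sum in~(i) does not change. Since $b\ge r_j$, we
can put job $j$ into $[b,b+p_j]$, in front of each of the schedules in~(ii).

\emph{Postpone.} Take the solution for $(j+1,s,t,B-\lfloor c_j(t)\rfloor)$ and
add $d_j:=t$. The sum in~(i) grows by $\lfloor c_j(t)\rfloor$, and the sets
in~(ii) do not change.

\emph{Split.} Let $d'$ and $d''$ be the solutions for $(j,s,a,B')$ and
$(j,a,t,B-B')$. Both have starting time at least $b$. Set $d_i:=d''_i$ if
$d''_i>a$, and $d_i:=d'_i$ otherwise. Each term of the sum in~(i) occurs in the
corresponding sum for $d'$ or for $d''$, so the total is at most $B'+(B-B')=B$.
For~(ii), if $x<a$ then $d_i\le x$ implies $d'_i\le x$, and if $x\ge a$ then
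$d_i\le x$ implies $d''_i\le x$. In both cases $\{i\ge j:d_i\le x\}$ is contained
in a set that fits into $[b,x]$.
\end{proof}

\begin{lemma}\label{lem:root}
If the algorithm stops at budget $B$, its schedule has cost at most $B+n$.
\end{lemma}

\begin{proof}
The set $\{i:d_i\le x\}$ fits into $[0,x]$ for $x<T$ by~(ii), and for $x=T$ by
the choice of $T$. By Lemma~\ref{lem:edf}, EDF meets all deadlines. In
particular all $d_i$ are positive, and by~(i) the cost is at most
$\sum_ic_i(d_i)\le B+n$.
\end{proof}

\subsection{Approximation ratio}

It remains to show that a budget of about $\alpha\cdot\OPT$ is enough. Let
$\rho>1$ attain the minimum in the definition of $\alpha$, and put
$\kappa:=\rho/(\rho-1)$ and $\gamma:=(1+\eps)\rho^2$. We will only need cells
across whose window the cost of job $j$ grows by a factor of at least $\rho$.

\begin{definition}
A window $[s,t)$ is \emph{wide for $j$} if $c_j(t)\ge\rho\cdot c_j(s)$. Every
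window is wide for $n+1$.
\end{definition}

\begin{lemma}\label{lem:wide}
A window that is wide for $j\le n$ is also wide for $j+1$.
\end{lemma}

\begin{proof}
This is clear if $j=n$ or $c_{j+1}(s)=0$. Otherwise $r_j\le r_{j+1}<s$, and
\[
\frac{c_{j+1}(t)}{c_{j+1}(s)}=\Big(1+\frac{t-s}{s-r_{j+1}}\Big)^p
\ge\Big(1+\frac{t-s}{s-r_j}\Big)^p=\frac{c_j(t)}{c_j(s)}\ge\rho .\qedhere
\]
\end{proof}

Fix an optimal schedule, with completion times $C^*_j$ and job costs
$c^*_j:=c_j(C^*_j)$. From it we derive a target starting time and a budget for
each cell. The target $\beta(j,s)$ is the amount of time in $[0,s]$ during which
the optimal schedule processes none of the jobs $j,\dots,n$. It is
non-decreasing in both $j$ and $s$, and $\beta(n+1,s)=s$. Moreover,
\begin{equation}\label{eq:beta}
\beta(j+1,s)-p_j=\beta(j,s)\ge r_j\qquad\text{if }C^*_j\le s,
\end{equation}
because then all of $j$ is processed in $[0,s]$, and none of the jobs
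$j,\dots,n$ is processed before $r_j$. For the budget we define
\[
\phi_j(x):=\begin{cases}
\kappa\cdot c_j(x)&\text{if }x<C^*_j,\\
(\kappa+\gamma)\cdot c^*_j&\text{if }x\ge C^*_j,
\end{cases}
\qquad\text{and}\qquad
\Phi(j,s,t):=\sum_{i\ge j}\big(\phi_i(t)-\phi_i(s)\big).
\]
Each $\phi_j$ is non-decreasing. Think of $\phi_j(t)-\phi_j(s)$ as the amount
that job $j$ may spend in $[s,t)$.

\begin{lemma}\label{lem:main}
Let $(j,s,t,B)$ be a DP-cell such that $[s,t)$ is wide for $j$ and
$B\ge\lfloor\Phi(j,s,t)\rfloor$. Then $L(j,s,t,B)\ge\beta(j,s)$.
\end{lemma}

\begin{proof}
We again use induction over the cells. For $j=n+1$ both sides equal $s$, so let
$j\le n$. By Lemma~\ref{lem:wide}, the window is also wide for $j+1$. We will
use that $\lfloor y+z\rfloor\ge\lfloor y\rfloor+\lfloor z\rfloor$.

\emph{Case 1: $C^*_j\le s$.} We finish $j$. As $\Phi(j+1,s,t)=\Phi(j,s,t)$,
induction and~\eqref{eq:beta} give
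\[
L(j+1,s,t,B)-p_j\ge\beta(j+1,s)-p_j=\beta(j,s)\ge r_j .
\]
So this option is available and reaches the target.

\emph{Case 2: $c_j(t)\le\phi_j(t)-\phi_j(s)$.} We postpone $j$. The remaining
budget $B-\lfloor c_j(t)\rfloor$ is at least $\lfloor\Phi(j+1,s,t)\rfloor\ge0$.
By induction, this option has value at least $\beta(j+1,s)\ge\beta(j,s)$.

\emph{Case 3: neither of the above.} We split. If $t<C^*_j$, then wideness would
give $\phi_j(t)-\phi_j(s)\ge\kappa(1-1/\rho)\,c_j(t)=c_j(t)$, which is Case~2.
Hence $s<C^*_j\le t$, and
\[
c_j(t)>\phi_j(t)-\phi_j(s)=(\kappa+\gamma)c^*_j-\kappa c_j(s)\ge\gamma c^*_j .
\]
The values $c_j(r_j+q^k)$ for $k=0,1,\dots$ start at $c_j(r_j+1)\le c^*_j$ and
grow by the factor $q^p\le1+\eps$ in each step. So some $a=r_j+q^k$ satisfies
$\rho c^*_j\le c_j(a)\le(1+\eps)\rho c^*_j$. It follows that
\[
\rho\,c_j(s)\le\rho\,c^*_j\le c_j(a)
\qquad\text{and}\qquad
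\rho\,c_j(a)\le\gamma\,c^*_j<c_j(t).
\]
Since $c_j(a)>0$ and $c_j$ is non-decreasing, we get $s<a<t$. Thus $a\in D$, and
both $[s,a)$ and $[a,t)$ are wide for $j$. Let $B':=\lfloor\Phi(j,s,a)\rfloor$.
As $\Phi(j,s,t)=\Phi(j,s,a)+\Phi(j,a,t)$, we have
$B-B'\ge\lfloor\Phi(j,a,t)\rfloor\ge0$. By induction, this split has value at
least $\min\{\beta(j,s),\beta(j,a)\}=\beta(j,s)$.
\end{proof}

\begin{lemma}\label{lem:ratio}
The algorithm stops at a budget $B\le(\alpha+6\eps)\OPT$, and its schedule has
cost at most $(\alpha+7\eps)\OPT$.
\end{lemma}

\begin{proof}
The window $[0,T)$ is wide for job $1$ because $c_1(0)=0$. By
Lemma~\ref{lem:main}, the algorithm stops at a budget
\[
B\le\Phi(1,0,T)\le\sum_j(\kappa+\gamma)c^*_j=(\alpha+\eps\rho^2)\OPT
\le(\alpha+6\eps)\OPT .
\]
The bound on the cost follows from Lemma~\ref{lem:root}, since
$n\le\eps\cdot\OPT$ by~\eqref{eq:scale}.
\end{proof}

\subsection{Running time}

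\begin{lemma}\label{lem:time}
For fixed $p$ and $\eps$, the algorithm runs in polynomial time.
\end{lemma}

\begin{proof}
We have $|D|\le2+n(1+\log_qT)$. By Lemma~\ref{lem:ratio} and~\eqref{eq:scale},
the algorithm considers only $K=O(n^{p+1}/\eps)$ budgets. So it processes
$O(n|D|^2K)$ cells, each with $O(|D|K)$ options. Every finite entry is a point
of $D$ minus a sum of at most $n$ processing times, and hence has polynomial
encoding length.
\end{proof}

\begin{theorem}\label{thm:main}
For all fixed $0<p<\infty$ and $\eps>0$, there is a polynomial time
$(\alpha^{1/p}+\eps)$-approximation algorithm for minimizing
$(\sum_jw_jF_j^p)^{1/p}$ on a single machine with preemptions. The constant
$\alpha$ satisfies $\alpha<5.22$, and $\alpha<2^p+\frac{4^p}{4^p-3^p}$ for every
$p>0$.
\end{theorem}

\begin{proof}
Run the algorithm with an accuracy $\eps'\le1$ so small that
$(\alpha+7\eps')^{1/p}\le\alpha^{1/p}+\eps$, and apply Lemmas~\ref{lem:ratio}
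and~\ref{lem:time}. Substituting $\rho=1.565$ into the definition of $\alpha$
gives $\alpha<5.22$. Substituting $\rho=(4/3)^p$ gives
\[
\alpha\le\Big(\frac{16}{9}\Big)^p+\frac{4^p}{4^p-3^p}
<2^p+\frac{4^p}{4^p-3^p}.\qedhere
\]
\end{proof}

In particular, Theorem~\ref{thm:main} implies the ratio~\eqref{eq:old} for every
$p$, including the ratio $6+\eps$ for the sum of the weighted flow times.

\appendix

\section{Omitted proofs in Section~\ref{sec:alg}}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:edf}}

This is the classical argument for EDF; see, e.g.,~\cite{BP14,BGK18}. Fix $j$
and let $S:=\{i:d_i\le d_j\}$. EDF works on $S$ whenever a job of $S$ is released
and unfinished. Let $C$ be the time at which it completes the last job of $S$,
and let $u\ge0$ be minimal such that it works on $S$ throughout $[u,C)$. By
minimality, no job processed in $[u,C)$ is released before $u$. So $S$ contains
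jobs of total length $C-u$ that are released at time $u$ or later, and no
schedule completes $S$ before $C$. Since $S$ fits into $[0,d_j]$, we get
$C\le d_j$. \qed

\subsection{Proof of Lemma~\ref{lem:lb}}

We follow~\cite{ARW24}. The lower bound holds because $F_j\ge p_j$ in every
schedule. For the upper bound, always process a released, unfinished job $i$
with smallest $p_i$. From the release of a job $j$ to its completion, the machine
is then busy with jobs of length at most $p_j$. There are at most $n$ of these,
so $F_j\le np_j$, and the cost is at most $n^p\cdot\LB$. \qed

\end{document}
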